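\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tj}{tj}

\begin{document}

\title[Unimodal singularities]{Contact Unimodal Hypersurface Singularities in Every Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isolated hypersurface singularities of contact modality one, in any number of variables, over an algebraically closed field of any characteristic $p>0$. This includes the cases $p=2$ and $p=3$, where the lists are much shorter than the complex one. For $p=2$ and an odd number of variables only the simple elliptic and cusp singularities remain, and for an even number there are exactly fourteen classes. For $p\geq5$ the series $E$, $Z$ and $Q$ first acquire a second modulus at level $p+3$. The main tool is a semicontinuity theorem, which we obtain by viewing a singularity as a plane cubic over a power series ring.
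\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\m$ be the maximal ideal of $K[[x_1,\ldots,x_n]]$. We write $f\sim g$ for \emph{contact equivalence}, i.e.\ $f=u\cdot\varphi(g)$ for a unit $u$ and an automorphism $\varphi$. The ideal generated by $f$ and its partial derivatives is $\tj(f)$, the quotient by it is $T_f$, and $\tau(f)=\dim T_f$. The singularities to be classified are the $f\in\m^2$ with $\tau(f)<\infty$. Their determinacy is bounded in terms of $\tau$, so we always compute modulo a high power of $\m$.

A set of series has \emph{at most $r$ moduli} if, for each bound on $\tau$, it is covered by the equivalence classes through finitely many varieties of dimension at most $r$. The \emph{modality} of $f$ is the least $r$ such that a Zariski neighbourhood of $f$ has at most $r$ moduli (see \cite{GN}). Singularities of modality $0$ and $1$ are called \emph{simple} and \emph{unimodal}.

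Over $\mathbb C$, Arnol'd \cite{Arn} classified the functions of right modality at most two, and Wall \cite{Wal} the contact unimodal singularities. In positive characteristic Greuel and Kr\"oning \cite{GK} showed that the simple singularities are those of type $A$, $D$, $E$. Boubakri, Greuel and Markwig \cite{BGM} developed normal forms for the next step and named two open classifications: right modality at most two, and contact modality one. Nguyen \cite{Ng1} settled the first; see \cite{Svo} for recent work on right modality. This paper settles the second.

Unimodal parametrised branches and zero-dimensional complete intersections are treated in \cite{BGMP} and \cite{MYaZ}. The closest work is a preprint of Ma, Ying and Zuo \cite{MYiZ}, which as we recall it proposes a list of contact unimodal hypersurfaces for $p>3$. We were not able to compare that list with ours. Nothing below depends on it, and we claim no priority where the two agree. We know of no classification for $p=2$ or $p=3$.

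The results are Theorems \ref{thm:odd} and \ref{thm:two}. To prove them it is not enough to count parameters in normal forms. Special members of a class can deform in ways that general ones cannot, so one must show that no listed singularity is a limit of a family with two moduli. Neither the spectrum nor an invariant Milnor number is available for this. In Section \ref{sec:cubic} we use plane cubics over $K[[y]]$ instead. The link with degenerating elliptic curves goes back to Kulikov \cite{Kul}, and our notion of stability is modelled on that of Koll\'ar \cite{Kol}. Section \ref{sec:two} finds the families with two moduli and their closures. For $p\geq5$ the main source of new moduli is the phenomenon in one variable studied in \cite{Ng2}. Section \ref{sec:one} shows that everything else has at most one modulus. Section \ref{sec:char2} treats $p=2$, and Section \ref{sec:ex} gives examples.

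\section{Principal parts and the classification}

By the splitting lemma \cite{GP}, which also holds in families, $f$ is right equivalent to $g+q$. Here $q$ is a non-degenerate quadratic form, and $g$ is a series in the other variables with Hessian zero at the origin, unique up to right equivalence. The number of variables of $g$ is the \emph{corank}. Since $g$ is the critical value of $f$ in the variables of $q$, multiplying $f$ by a unit multiplies $g$ by a unit. Hence adding or removing non-degenerate quadratic forms changes neither contact equivalence nor modality, and we do so freely.

Give the variables positive weights, and let $I_d$ be the ideal of series of weighted order at least $d$. The \emph{principal part} $f_0$ of $f\in I_d$ is its part of degree $d$. Let $\cU$ be the group of pairs $(\varphi,u)$ where $u\in1+\m$ and $\varphi$ changes each variable by terms of higher weight.

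\begin{theorem}[{\cite[Section 4]{BGM}}]\label{thm:nf}
If $B$ is a set of homogeneous polynomials spanning $T_{f_0}$ in degrees $>d$, then $f$ is $\cU$-equivalent to $f_0$ plus a linear combination of elements of $B$.
\end{theorem}

\begin{definition}
A series $f\in K[[x,y,z]]$ is of \emph{class $T$} if, in suitable coordinates, $f\in I_d$ for one of the weight systems
\begin{equation}\label{eq:T}
(w_x,w_y,w_z;d)=(1,1,1;3),\quad(1,1,2;4),\quad(2,1,3;6),
\end{equation}
and the curve $f_0=0$ is smooth or nodal and avoids the singular points of the weighted projective plane.
\end{definition}

\begin{definition}\label{def:series}
Let $p$ be odd, $\cO=K[[y]]$, $a,b,b_1,c\in\cO$ and $F=x^3+ax^2+bx+c$. Let $\varepsilon\in K$, with $\varepsilon=0$ unless $p=3$. We consider the following series, with $w_y=1$ and $w_x=w$.
\[
\begin{array}{c|l|c|c|c}
 & f & w_z & d & \nu\\\hline
E& z^2+F & 3w/2 & 3w & w\\
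Z& z^2+yF & (3w+1)/2 & 3w+1 & w+1\\
Q& yz^2+\varepsilon x^2z+F & (3w-1)/2 & 3w & w+1\\
W& z^2+x^4+ax^2+bx+c & 2w & 4w & 2w\\
S& x^2z+yz^2+ax^2+bx+c & 2w-1 & 4w-1 & 2w\\
U& x^3+xz^2+ax^2+bx+b_1z+c & w & 3w & 2w
\end{array}
\]
Here $w$ is the largest number with $f\in I_d$. We require $w>1$, and $w>2$ for $E$. In the first three rows the principal part of $F$ must not be a cube. We call $\nu=2(d-w_x-w_z)$ the \emph{level}.
\end{definition}

In Arnol'd's notation the first levels are as follows.
\[
\begin{array}{c|ccccccc}
\nu&7/3&5/2&8/3&3&10/3&7/2&11/3\\\hline
E&E_{12}&E_{13}&E_{14}&J_{3,i}&E_{18}&E_{19}&E_{20}\\
Z&Z_{11}&Z_{12}&Z_{13}&Z_{1,i}&Z_{17}&Z_{18}&Z_{19}\\
Q&Q_{10}&Q_{11}&Q_{12}&Q_{2,i}&Q_{16}&Q_{17}&Q_{18}\\
W&&W_{12}&W_{13}&W_{1,i},W^\#_{1,i}&W_{17}&W_{18}\\
S&&S_{11}&S_{12}&S_{1,i},S^\#_{1,i}&S_{16}&S_{17}\\
U&&&U_{12}&U_{1,i}&U_{16}
\end{array}
\]

\begin{lemma}\label{lem:det}
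Let $p$ be odd, and let $f\in K[[x,y,z]]$ be neither simple nor of class $T$. Then $f$ is equivalent to a series of Definition \ref{def:series}, or to $z^2+g(x,y)$ with $\ord g\geq5$, or to an element of $x^2\m+\m^4$.
\end{lemma}

\begin{proof}
In corank at most one $f$ is simple. In corank two apply Weierstra\ss\ preparation to the plane curve. Multiplicity three gives $F$, which is simple for $w<2$ by \cite{GK} and of class $T$ for $w=2$. Multiplicity four gives $T$, $Z$ or $W$, according as the largest multiplicity of a tangent is at most $2$, is $3$, or is $4$.

In corank three, a reduced cubic part which is neither smooth nor nodal is cuspidal, or is $x^2z+yz^2$, or is $x^3+xz^2$. In the cuspidal case $f$ has principal part $yz^2+x^3$ for the weights $(10,8,11)$. Theorem \ref{thm:nf} now gives the rows $Q$, $S$, $U$.

If the principal part of $F$ is $(x+\lambda y^w)^3$, translate $x$ and normalise again. This raises $w$, and the process stops since $\tau<\infty$.
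\end{proof}

Put $F^*=F$ for $E$, and $F^*=y^3F(x/y,y)$ for $Z$ and $Q$. Denote its coefficients by $a^*,b^*,c^*$. For two cubics $F_1,F_2$ with $w>1$ we have
\begin{equation}\label{eq:chain}
y^3F_1(\tfrac xy,y)\sim y^3F_2(\tfrac xy,y)\ \Rightarrow\ yF_1\sim yF_2\ \Rightarrow\ yz^2+F_1\sim yz^2+F_2 .
\end{equation}
The first implication comes from blowing up. For the second, the equivalence preserves the branch $y=0$, and a unit can be absorbed into $z^2$.

Let $p\geq5$, and put $A=K[y]/\langle y^p\rangle$ and
\[
\Sigma_p=\overline{\{(\lambda g^2,\mu g^3)\mid g\in A,\ \lambda,\mu\in K\}}\subset A^2 .
\]
If $f$ belongs to $E$, $Z$ or $Q$ and $\nu\geq p+3$, translate $x$ so that $a=0$ and set
\[
\pi(f)=(b^*/y^{2p+6},\;c^*/y^{3p+9})\in A^2 .
\]

\begin{theorem}[Odd characteristic]\label{thm:odd}
For odd $p$ the unimodal singularities are, up to non-degenerate quadratic forms, those of class $T$ and the following.
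\begin{enumerate}
\item[(a)] If $p\geq5$:
\begin{itemize}
\item $E$, $Z$, $Q$ with $\nu<p+3$, or with $\nu\geq p+3$ and $\pi(f)\notin\Sigma_p$;
\item $W$, $S$, $U$ with $\nu<4$, except for $U_{16}$ when $p=5$.
\end{itemize}
\item[(b)] If $p=3$:
\begin{itemize}
\item $E$, $Z$ with $\nu\leq4$, or with $\nu>4$ and $\ord a^*=5$;
\item $Q$ with $\nu\leq3$, $W$ with $\nu<4$, $S$ with $\nu\leq10/3$, and $U_{12}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}[Characteristic two]\label{thm:two}
For $p=2$ the unimodal singularities are, up to non-degenerate quadratic forms, the following.
\begin{enumerate}
\item[(a)] If $n$ is odd, those of class $T$.
\item[(b)] If $n$ is even, the plane curves in these fourteen classes:
\begin{itemize}
\item $J_{2,i}$, $0\leq i\leq2$: an $A_{i+3}$ and a smooth branch with intersection number $4$;
\item $X_{1,i}$, $0\leq i\leq4$: an $A_{i+1}$ and two smooth branches, all three mutually transversal;
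\item $E_{12},E_{13},Z_{11},Z_{12},Z_{13}$, with principal parts $x^3+y^7$, $x^3+xy^5$, $x^3y+y^5$, $x^3y+xy^4$, $x^3y+y^6$;
\item $Z_{1,0}$: a $J_{2,0}$ and a transversal smooth branch.
\end{itemize}
\end{enumerate}
\end{theorem}

We call these singularities \emph{listed}. None of them occurs in \cite{GK}, so their modality is at least one.

\section{Cubic models}\label{sec:cubic}

\begin{definition}
A \emph{weighting} of $f\in K[[x,y,z]]$ consists of coordinates with rational weights $(w_x,1,w_z)$, where $1\leq w_x\leq w_z\leq2w_x$, and of a number $d$ with $f\in I_d$. Its level is $\nu=2(d-w_x-w_z)$. Its \emph{curve} is $f_0(x,1,z)=0$; the coordinate ring of this curve is graded by $\mathbb Q/\Z$.

The weighting is \emph{stable} if the curve is smooth of genus one, or has a cusp whose ideal is not homogeneous. It is \emph{semistable} if it is stable or the curve has a node.
\end{definition}

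The weightings \eqref{eq:T} of class $T$ are semistable for general $y$. So are those of $E,Z,Q$, and those of $W,S,U$ with $\nu<4$. Indeed, their curves are smooth of genus one or nodal, unless $p=3$ and $w\in\frac13\Z\setminus\Z$. In that case the curve has a cusp with $x\neq0$.

For all these $f$ a general plane section $y=0$ is equivalent to
\begin{equation}\label{eq:sections}
z^2+x^3,\qquad z^2+x^2z\qquad\text{or}\qquad x^2z+xz^2 .
\end{equation}
In every characteristic, adding polynomials of degree at most two gives versal deformations of these curves. So after a change of $x,z$ over $\cO$ and multiplication by a unit, $f$ becomes a polynomial $G\in\cO[x,z]$ of degree three. We call $G$ a \emph{cubic model}. In the same way a deformation of $f$ over $K[[s]]$ has a cubic model over $K[[s,y]]$.

\begin{lemma}\label{lem:affine}
Let $x_0,y_0,z_0$ be the coordinates of a weighting. Let $x,y,z$ be coordinates such that $y$ is a parameter on the curve $x_0=z_0=0$. After an $\cO$-affine change of $x,z$ we have $x\equiv x_0$ and $z\equiv z_0$ modulo $\langle x_0,z_0\rangle^2$. Then $x,y,z$, with the same weights, define the same filtration.
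\end{lemma}

\begin{proof}
The curve is a graph over the $y$-axis, so after a translation $\langle x,z\rangle=\langle x_0,z_0\rangle$. An $\cO$-linear change gives the congruences. Since $2w_x\geq w_z$, each new coordinate has order at least its weight. Thus one filtration is contained in the other, and their ideals have the same colengths.
\end{proof}

We call $f$ a \emph{limit} of a set of series if it lies in the closure of the union of their equivalence classes.

\begin{proposition}[Semicontinuity of the level]\label{prop:level}
Let $f$ have a general section as in \eqref{eq:sections} and a semistable weighting $(w_x,1,w_z;d)$, which remains semistable for general $y$. Suppose that $f$ is a limit of series with a weighting $(w_x',1,w_z';d')$ of level $\nu'$. Put $t=(w_x'+w_z'-w_x-w_z)/3$.
\begin{enumerate}
\item[(a)] We have $\nu'\leq\nu$.
\item[(b)] If $\nu'=\nu$ and the weighting of $f$ is stable, then $t\in\{0,w_x',w_z'\}+\Z$.
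\item[(c)] If the weighting of $f$ is stable, every weighting of $f$ with the same weights and degree defines the same filtration.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a deformation of $f$ over $K[[s]]$ whose geometric generic fibre has the second weighting. Take a general $y$ and a cubic model of the deformation, with special fibre $G$. Let $V$ be the $K((y))$-vector space with basis $1,x,z$, so that $G\in\operatorname{Sym}^3V$.

We write norms additively. By Lemma \ref{lem:affine} the weighting of $f$ defines a norm $N$ on $V$ with
\[
N(G)=d,\qquad N(1\wedge x\wedge z)=w_x+w_z .
\]
The generic fibre carries a norm in the same way. A norm is a chain of lattices, and chains of a given type between two fixed lattices form a projective variety. Passing to the limit $s\to0$ we get a norm $N'$ on $V$, with values in $\{0,w'_x,w'_z\}+\Z$, such that
\[
N'(G)\geq d',\qquad N'(1\wedge x\wedge z)=w'_x+w'_z .
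\]
The inequality survives because it is the vanishing of certain coefficients of $G$ in a basis adapted to the chain.

Two norms have a common orthogonal basis $e_0,e_1,e_2$ \cite{GI}. Put $r_i=N'(e_i)-N(e_i)-t$. Then $\sum r_i=0$, and we may assume $r_0\leq r_1\leq r_2$. Taking initial forms for $N$ and setting $y=1$, the $e_i$ become homogeneous coordinates on $\mathbb P^2$. The form $G$ becomes a cubic $C$ whose affine part is the curve of the weighting. Every monomial $e^m$ of $C$ satisfies
\[
m\cdot r\geq d'-d-3t=(\nu'-\nu)/2 .
\]

If $\nu'>\nu$, the monomials $e_0^3$, $e_0^2e_1$, $e_0^2e_2$, $e_0e_1^2$, $e_0e_1e_2$ are absent. So $e_1=e_2=0$ is a singular point of $C$ which is not a node and has a homogeneous ideal. But a cubic with a node has only nodes, and a cubic with a cusp has no other singular point. This contradicts semistability and proves (a).

If $\nu'=\nu$ and $r\neq0$, then either $r_0<r_1$ and the same point is singular, or $r_0=r_1$ and $e_2$ divides the cubic. Both contradict stability. Hence $N'=N+t$, and $N(1)=0$ gives (b). For (c) use the constant family: then $t=0$, and the norm determines the filtration.
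\end{proof}

For $p\geq5$ let $c_4,c_6$ be the invariants of ternary cubics, scaled so that their values on $z^2+x^3+bx+c$ are $b,c$. On $E,Z,Q$ with $a=0$ their values are $b^*,c^*$. Give the coefficient of $x^iz^j$ the weight $d-iw_x-jw_z$; this is a lower bound for its order when $G\in I_d$. Then $c_4$ and $c_6$ are homogeneous of weights $2\nu$ and $3\nu$.

\begin{lemma}\label{lem:inv}
Let $p\geq5$, and let $f(x_0,y_0,z_0)$ belong to $E$, $Z$ or $Q$, with $a=0$.
\begin{enumerate}
\item[(a)] Let $x,y,z$ be coordinates as in Lemma \ref{lem:affine} in which a unit multiple $G$ of $f$ is a cubic over $\cO$. Then there are a unit $u$ and a parameter $\psi$ of $\cO$ with
\[
c_4(G)=u^2b^*(\psi)+O(y^{2\nu+r}),\qquad c_6(G)=u^3c^*(\psi)+O(y^{3\nu+r})
\]
for $r=w-1$. For $Q$ we may take $r=w$ if the linear parts of $y$ and $y_0$ are proportional.
\item[(b)] The series $f$ is not a limit of series with a weighting $(2,1,4;8)$.
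\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:affine}, and write $y_0\equiv\psi(y)$ modulo $\langle x,z\rangle$. Under the extra hypothesis this holds modulo $\m\langle x,z\rangle$. Also $z_0\equiv z+\gamma(y)x^2$ modulo $\langle xz,z^2,x^3\rangle$. Substituting, we find
\[
G=u_1(y)f(x,\psi,z)+\gamma_1(y)x^2z+(\text{terms of weight}\geq d+r),
\]
where $u_1$ is a unit and the middle term has weight at least $d+r/2$. The symmetry $z\mapsto-z$ shows that the middle term does not affect the invariants to first order. The claim follows.

(b) For that weighting $c_6$ has weight $12$ and every coefficient has weight at most $8$. So all partial derivatives of $c_6$ vanish to order at least $4$ on a cubic model, and this passes to the limit. Now weight $f$ as in Definition \ref{def:series}, but with $w$ slightly decreased. The curve becomes $z^2+x^3=0$. So the derivative of $c_6$ with respect to the constant coefficient has order exactly $3\nu-d$, which is $0$, $2$ or $3$.
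\end{proof}

\section{Families with two moduli}\label{sec:two}

In this section $p$ is odd. An irreducible set of series \emph{has two moduli} if a general equivalence class meets it in codimension at least two, at least within a dense open subset. Every limit of such a set has modality at least two. In corank $k\geq4$ the cubic part already gives $\binom{k+2}3-k^2\geq4$ moduli, so from now on there are at most three variables.

\begin{proposition}\label{prop:border}
The following sets have two moduli.
\begin{enumerate}
\item[(a)] The ideals $I_d$ for the weights in this table.
\[
\begin{array}{l|l|c|c|c|c}
&\text{weights};\,d&p&r&\dim I_d/I_{d+r+1}&\text{group}\\\hline
N&(1,1;5)&&0&6&4\\
X_{2,0}&(2,1;8)&&0&5&3\\
V&(3,2,2;8)&&0&7&5\\
S^*&(2,1,3;7)&&0&8&6\\
U^*&(2,1,2;6)&&0&10&7\\
U_{16}&(5,3,5;15)&5&2&10&8\\
U_{1,0}&(3,2,3;9)&3&1&10&8\\
Q_{16}&(7,3,9;21)&3&2&8&6
\end{array}
\]
\item[(b)] For $p\geq5$ and each of $E,Z,Q$, the series with $\nu\geq p+3$ and $\pi(f)\in\Sigma_p$.
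\item[(c)] For $p=3$ and each of $E,Z$, the series with $\nu\geq13/3$ and $\ord a^*\geq6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Equivalences between general members preserve the filtration. For $S^*$ and $Q_{16}$ this is Proposition \ref{prop:level}(c). In the other rows the filtration is determined by a subspace of $\m/\m^2$ which can be read off from the tangent cone.

The last column bounds the dimension of the group through which filtered equivalences act on $I_d/I_{d+r+1}$. To obtain it, count the scalar factor and the monomial vector fields of degrees $0,\ldots,r$, and omit what acts trivially. For $r=0$ we omit the weighted scaling. For $U_{16}$ and $U_{1,0}$ we omit $y\mapsto y+\lambda x+\mu z$, since $\partial_yf_0=0$. For $Q_{16}$ we omit $x\mapsto x+\lambda y^3+\mu z$, since $\partial_xf_0=0$.

(b) By \eqref{eq:chain} it suffices to treat $Q$. A general member has $w=p+2$ and
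\[
b^3/c^2=j_0+j_py^p+j_{p+1}y^{p+1}+\ldots
\]
with independent coefficients. An equivalence preserves the flex tangent $y=0$ of the cubic $yz^2+x^3$. By Lemma \ref{lem:inv}(a) it preserves $b^3/c^2$ modulo $y^{p+2}$ up to a change of parameter. Hence $j_0$ and $j_{p+1}^p/j_p^{p+1}$ are invariants.

(c) By \eqref{eq:chain} it suffices to treat the curves $yF$ where $a,b,c$ have orders $5,7,10$. An equivalence preserves both branches, so it has the form
\[
x\mapsto u(y)x+\xi(y)+x^2(\ldots),\qquad y\mapsto\psi(y)+xy(\ldots),\qquad\ord\xi\geq4 .
\]
For the weights $(10,3)$ the unspecified terms change $F$ only in weight at least $40$. So they do not affect $a,b,c$ modulo $y^7,y^{10},y^{14}$. The translation by $\xi$ fixes $a$, multiplies $b$ by $1+O(y^2)$, and multiplies $c$ by $1+O(y)$. Hence the unit $ac^3/b^5$ and the parameter $b^3/c^2$ are preserved modulo $y^2$, up to substituting $\psi$. The first two coefficients of the unit, expanded in this parameter, are independent invariants.
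\end{proof}

\begin{proposition}\label{prop:open}
A non-simple $f\in K[[x,y,z]]$ is a limit of one of the sets in Proposition \ref{prop:border} if and only if it is not listed.
\end{proposition}

\begin{proof}
Let $f$ be unlisted. By Lemma \ref{lem:det} it is equivalent to a member of one of these sets, unless $p=3$ and $f$ is an $S_{17}$. Then $a,b,c$ have orders at least $3,5,6$. Replace the monomial $y^6$ in $c$ by $(y^2+sx)^3$. For $s\neq0$ the result lies in the ideal of $Q_{16}$ with respect to the coordinates $y^2+sx,y,z$.

Now let $f$ be listed. We exclude the sets in turn.

\emph{The sets $V$ and $N$.} Having order at least three with non-reduced cubic part is a closed condition, which excludes $V$. A smooth section of $z^2+g$ with $\ord g\geq5$ has order at least four, or is a square modulo $\m^5$. Such a singularity does not occur on a reduced plane cubic, so cubic models exclude $N$.

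\emph{The sets $S^*$, $U^*$, $U_{16}$, $U_{1,0}$.} A limit of $S^*$ has order at least three and a reducible cubic part. For a limit of one of the other three, the cubic part depends on two variables only. The listed $f$ with these properties have too small a level, by Proposition \ref{prop:level}(a).

\emph{The set $Q_{16}$.} Here $p=3$. The only listed class of corank three with $\nu\geq10/3$ is $S_{16}$. It is stable with $(w_x,w_z)=(\frac53,\frac73)$, while $(w_x',w_z')=(\frac73,3)$. So $t=\frac49$, which contradicts Proposition \ref{prop:level}(b).

\emph{The set $X_{2,0}$.} Its level is $4$, so only $E,Z,Q$ can occur. For $p\geq5$ use Lemma \ref{lem:inv}(b). For $p=3$ only the plane curves $E,Z$ remain, and these do not have a fourfold tangent.

\emph{The sets in} (b). A limit has $\nu\geq p+3$, so it belongs to $E$, $Z$ or $Q$ and has $w-1\geq p$. The set $\Sigma_p$ is stable under changes of parameter and under multiplication by $(u^2,u^3)$. By Lemma \ref{lem:inv}(a), the condition $\pi\in\Sigma_p$ therefore says that
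\[
(c_4/y^{2p+6},\;c_6/y^{3p+9})\in\Sigma_p
\]
on a cubic model with general $y$. This condition is closed in families, so a limit has $\pi(f)\in\Sigma_p$.

\emph{The sets in} (c). A listed limit has $\nu\geq13/3$, so it is a plane curve $F$ or $yF$ with $\ord a^*=5$. Consider the colength of the ideal generated by a plane curve equation and its first and second derivatives. It is invariant and upper semicontinuous. For our curve it is at most $15$, as the ideal contains $y^5$ and a monic cubic in $x$. The curves in (c) lie in $\langle x^3,y^6\rangle$, which is stable under derivations, so there it is at least $18$.
\end{proof}

So the simple and listed singularities form an open set, and all others have modality at least two. Theorem \ref{thm:odd} will follow once we show that the listed singularities have at most one modulus.

\section{Normal forms with one modulus}\label{sec:one}

The first result holds for $p=2$ as well. For its smooth case compare \cite{Hir}.

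\begin{proposition}\label{prop:T}
A singularity of class $T$ is equivalent to the cone $f_0$ over a smooth curve of genus one, or to $xyz+x^q+y^r+z^s$ with $\frac1q+\frac1r+\frac1s<1$. In particular class $T$ has at most one modulus.
\end{proposition}

\begin{proof}
Let $C$ be the projective curve $f_0=0$. The partial derivatives give a map $\bigoplus\cO_C(w_i)\to\cO_C(d)$ whose cokernel has length one at each node. Its kernel is an extension of the tangent sheaf of $C$ by $\cO_C$, and this tangent sheaf is the structure sheaf of the normalisation. So positive twists of the kernel have no $H^1$. Hence in each degree $>d$ the algebra $T_{f_0}$ embeds into the functions on the set of nodes. If $C$ is smooth, Theorem \ref{thm:nf} gives $f\sim f_0$.

If $C$ is nodal, we can write $f_0$ as $xyz$ plus pure powers, and the nodes are the coordinate points of the missing powers. Theorem \ref{thm:nf} and scaling give $f\sim g+(\text{higher pure powers})$, where $g=xyz+x^q+y^r+z^s$ and $\kappa=1-\frac1q-\frac1r-\frac1s>0$. The Newton degree of $m=x^iy^jz^k$ for $g$ is
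\[
i/q+j/r+k/s+\kappa\min\{i,j,k\}.
\]
By the piecewise normal form theorem \cite[Section 4]{BGM}, we have $f\sim g$ if every $m$ of degree $>1$ vanishes in the graded algebra $\operatorname{gr}^{AC}(T_g)$ defined there. For $i,j\geq1$ this algebra has the relation
\[
x^{i-1}y^{j-1}z^kg_z=m+s\,x^{i-1}y^{j-1}z^{k+s-1}=0 .
\]
If $k<i,j$, the second term has higher degree, so $m=0$. The relation reduces the case $1\leq j=k<i$ to this one, up to symmetry, and the case $i=j=k\geq2$ to the previous one. Finally $x^{i-q}g$ disposes of $x^i$ for $i>q$.
\end{proof}

For the other classes we count with tangent vectors. Let $\fu f$ be the ideal of all $gf+\xi f$, where $g\in\m$ and $\xi$ is a vector field of positive weighted order. The torus $K^*$ acts by weighted scaling, fixing principal parts. We write $\Theta_f$ for tangent spaces. The following lemma needs no separability of orbit maps.

\begin{lemma}\label{lem:count}
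Let $X\subset I_d$ be smooth and stable under $\cU$ and $K^*$, with principal parts varying in at most one dimension. Let $S\subset X$ be smooth, meet every $\cU$-orbit, and satisfy $\Theta_fS+\fu f=\Theta_fX$ for all $f\in S$. Suppose that $S$ is a finite union of smooth subvarieties $Y$ with
\begin{equation}\label{eq:free}
\dim\Theta_fY/(\Theta_fY\cap\fu f)\leq2\qquad\text{for all }f\in Y.
\end{equation}
Then $X$ has at most one modulus.
\end{lemma}

\begin{proof}
The series which are $\cU$-equivalent to their principal parts have at most one modulus. Let $X'$ be an irreducible invariant set of other series, of codimension $k$ in $X$. As $\cU\times S\to X$ is smooth and surjective, $X'\cap S$ has codimension $k$ in $S$. Its general point $f$ lies in some $Y$ of codimension at most $k$. So $\fu f$, and hence $\cU f$, has codimension at most $k+2$. The unipotent orbit $\cU f$ is closed and does not contain $f_0$, so $K^*$ adds one dimension. Thus general orbits have codimension at most one in $X'$, and we conclude by Noetherian induction.
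\end{proof}

We call the dimension in \eqref{eq:free} the number of \emph{free} coefficients. Usually $S$ is the space of normal forms from Theorem \ref{thm:nf}, subdivided by the degree $d+e$ of the lowest term $h$ of $f-f_0$. We have two basic rules.
\begin{enumerate}
\item[(R1)] If $p\nmid e$, no term in $\m h$ is free. Indeed, for the Euler field $\mathcal E$ we have $\m(\mathcal Ef-df)\subset\fu f$.
\item[(R2)] If $\partial_xf_0=0$, no term $\xi h_x$ with $\xi$ of weight $>w_x$ is free.
\end{enumerate}
For the rest of this section $p$ is odd, and we omit $z^2$ from plane curves.

\begin{proposition}\label{prop:rows}
The series with the following principal parts have at most one modulus. Here $s=x^2z+yz^2$ and $q=yz^2+x^3$, and the last four rows are for $p=3$.
\[
\begin{array}{l|l|l|l}
&f_0&\text{spanning set of $T_{f_0}$ above degree $d$}&e\\\hline
W_{12}&x^4+y^5&xy^4,\ x^2y^3,\ x^2y^4&1,2,6\\
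W_{13}&x^4+xy^4&y^6&\\
&x^4+y^6&xy^5,\ x^2y^4,\ x^2y^5&1,2,4\\
W_{17}&x^4+xy^5&y^7,\ x^2y^4,\ y^8,\ y^9&1,2,4,7\\
W_{18}&x^4+y^7&x^2y^4,\ xy^6,\ x^2y^5,\ x^2y^6&2,3,6,10\\
S_{11}&s+y^4&y^3z&\\
S_{12}&s+xy^3&y^3z,\ y^5&\\
&s+y^5&xy^4,\ y^4z&\\
S_{16}&s+xy^4&y^6,\ y^4z,\ y^7&1,2,4\\
S_{17},\ p\geq5&s+y^6&y^4z,\ y^5z&\\
U_{12}&x^3+xz^2+y^4&x^2y^2&\\
U_{16},\ p\geq7&x^3+xz^2+y^5&x^2y^2,\ x^2y^3&\\\hline
Q_{10}&q+y^4&x^2z,\ xy^3,\ x^2y^2,\ x^2y^3&1,2,4,10\\
Q_{11}&q+xy^3&x^2z,\ x^2y^2&\\
Q_{12}&q+y^5&x^2z,\ x^2y^2,\ xy^4,\ x^2y^3,\ x^2y^4&1,1,2,4,7\\
&q+xy^4&x^2z,\ x^2y^3&
\end{array}
\]
\end{proposition}

\begin{proof}
The spanning sets are read off from $\tj(f_0)$. We drop any monomial which vanishes for the given $p$. Only the cases where three or more terms remain, starting from $h$, need an argument.

In the rows $W$ and $S$, rule (R1) leaves at most two free coefficients. Here we use that $y^9=-4x^3y^4$ for $W_{17}$, and that $xy^6$ occurs for $W_{18}$ only if $p=7$.

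For $Q_{10}$ we have $z^2=-y^3$. If $h=x^2z$, rule (R2) removes $xy^3$ and $x^2y^3$. If $h=xy^3$, it removes $x^2y^3$.

For $Q_{12}$ we have $z^2=y^4$. If $h=x^2(\varepsilon z+\lambda y^2)$, rule (R2) removes $xy^4$ and $x^2y^4$. It also removes $x^2y^3$ if $\lambda\neq0$, and we take $\lambda=0$ as a separate stratum. If $h=xy^4$, it removes $x^2y^4$.
\end{proof}

\begin{proposition}\label{prop:three}
The listed singularities of level $3$ in $W$, $S$, $U$, and for $p=3$ in $Q$, have at most one modulus.
\end{proposition}

\begin{proof}
We scale the weights so that $w_y=2$. For $U_{1,0}$ we have $p\geq5$ and $d=9$. Then $T_{f_0}$ is a graded complete intersection with socle in degree $11$, so it has dimension one above degree $9$. Apart from the three unnamed rows of Proposition \ref{prop:rows}, two kinds of principal part remain.

\emph{First kind: $f_0$ is singular along a cusp.} With $g=x^2-y^3$, the principal part is $g^2$, $z(g+yz)$ or $z(g+xz)$. Its singular curve $\Gamma$ is $x=t^3$, $y=t^2$, $z=0$. The kernel of $T_{f_0}\to K[t^2,t^3]$ is generated by $g$, respectively $z$, and lies in degrees $<d$. So the normal forms are $f_0+h$, where $h\in\cO+x\cO$ is identified with its restriction $t^{d+e}(u_0+u_1t+\ldots)$.

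Divide $f_{0,y}\partial_x-f_{0,x}\partial_y$ by $g$, respectively $z$. This gives a field $\eta$ of degree one which kills $f_0$ and restricts to a non-zero multiple of $t^2\partial_t$. If $p\nmid e$, rule (R1) leaves $u_0,u_1$ free. If $p\nmid d+e$, the multiples of $\eta$ leave $u_0,u_2$ free.

Otherwise $p$ divides $d$ and $e$. Then $e\geq3$, and $f_0$ is one of the first two polynomials. Here $xf_0$ is $f_{0,x}$ times a function vanishing on $\Gamma$. The multiples of this relation remove $u_3,u_5,u_6,\ldots$. If $u_1\neq0$, then $\eta$ and $y\eta$ remove $u_2$ and $u_4$. If $u_1=0\neq u_2$, then $y\mathcal E$ removes $u_4$. For a relation of degree $j$, returning to normal form causes errors only in degrees at least $d+2e+j$, beyond the terms used. So at most two coefficients are free on each stratum.

\emph{Second kind.} We claim that the normal forms are $f=f_1+h(y)$, with $h\in y^{d/2}\cO$ and
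\begin{align*}
W:\quad f_1&=x^4-x^2y^3+\varepsilon x^3y^2,\\
S:\quad f_1&=x^2(z-y^2)+yz^2+\varepsilon x^3y,\\
Q:\quad f_1&=x^3-x^2y^2+yz^2+\varepsilon x^2z,
\end{align*}
where $\varepsilon=0$ unless $p\mid d$. Write $f_x=x\gamma$, and $f_1\equiv x\rho$ modulo $f_z$. Except for $Q$ with $\varepsilon=0$, the curve $\Gamma':\gamma=f_z=0$ is a cusp with $y=t^2$ and $\ord_tx=3$. For $W$ and $S$, the functions $f$ and $\rho$ have orders $d$ and $d-3$ on $\Gamma'$, since $f_0$ is not of the first kind.

For $W$ and $S$ the module $xT_{f_0}$ is therefore a quotient of $K[t^2,t^3]/\langle t^d,dt^{d-2}\rangle$. Above degree $d$ it is spanned by $xy\rho$, $xy^2\rho$ and, if $p\mid d$, the $\varepsilon$-monomial. The first two are multiples of powers of $y$ in $T_{f_0}$. Above degree $d$ the quotient $T_{f_0}/xT_{f_0}$ is spanned by powers of $y$ as well. This proves the claim for $W$ and $S$. For $Q$ it follows from $yz,\,xy^2,\,z^2+x^2y\in\tj(f_0)$.

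If $y^j\rho\in\langle f,f_y\rangle$ on $\Gamma'$, with $j\geq1$, then
\[
y^jh\in\langle y^jf,xf,xf_y,f_x,f_z\rangle .
\]
The principal parts of $f_x,f_z$ have no relation given by a vector field of degree $\leq0$. Hence $y^jh\in\fu f$. On $\Gamma'$ we have $f_y=\frac1{2t}\frac{df}{dt}$. Write $h=y^M(u_0+u_1y+\ldots)$.
\begin{itemize}
\item If $p\nmid d$, then $f_y$ has order $d-2$ and $j=2$ works. This leaves $u_0,u_1$.
\item If $\varepsilon\neq0$ in $W$ or $S$, the coefficient of $t^{d+1}$ in $f$ is non-zero. So $f_y$ has order $d-1$ and $j=1$ works. For $Q$ with $\varepsilon\neq0$ the orders of $f,f_y,\rho$ are $9,8,6$, and again $j=1$ works. This leaves $\varepsilon,u_0$.
\item If $p\mid d$ and $\varepsilon=0$, then $j=3$ works; for $Q$ use $y^2f_1\in\langle f_x,f_z\rangle$ directly. The element $y\mathcal Ef=2y^2h'$ and its multiples remove $u_2$, unless $p\mid M$ and $u_1=0$. This leaves at most two coefficients.\qedhere
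\end{itemize}
\end{proof}

\begin{proposition}\label{prop:E}
The listed singularities in $E$ have at most one modulus.
\end{proposition}

\begin{proof}
\emph{First assume $p\neq3$ or $w\notin\frac13\Z\setminus\Z$.} We use $w_y=1$, so $e$ is rational, and $p\mid e$ refers to its numerator. If $F$ is not equivalent to its principal part, it has one of the following normal forms, with a unit $u=\sum u_iy^i$.
\begin{align*}
&(1)\quad x^3+y^{3w}+xy^{2w+e}u,&&(3)\quad x(x-y^w)(x-y^wu),\quad e=0,\ u_0\neq1,\\
&(2)\quad x^3+xy^{2w}+x^2y^{w+e}u,&&(4)\quad x^3-x^2y^w+y^{3w+e}u.
\end{align*}
In (1) and (2), $T_{f_0}$ vanishes in degrees $\geq4w$. So $u_i$ is not free for $i\geq w-e$.

In (3) and (4) we claim that $u_i$ is not free for $i\geq w$, nor for $i=w-1$ if $p\nmid w$. In (3) the complete intersection $K[x,y]/\langle f_0,f_{0,x}\rangle$ has its socle in degree $4w-1$. If $p\nmid w$, the socle is spanned by $xf_{0,y}$. Indeed, on the three roots $xf_{0,y}/f_{0,x}=-wx^2/y$, which is not an affine function of $x$. In (4) put $\gamma=3x-2y^w$ and $\rho=x^2-xy^w$. Then $y^w\rho\in\langle\gamma,F\rangle$, and $y^{w-1}\rho\in\langle\gamma,F_y\rangle$ if $p\nmid w$. We conclude as in the previous proof.

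The Euler field changes $u$ by all multiples of $y(eu+yu')$. If $p\nmid e$, only $u_0$ is free. Let $p\mid e$. If the first $i>0$ with $u_i\neq0$ is less than $p$, only $u_0,u_i$ are free. There remains the case $u\equiv u_0$ modulo $y^p$.

If $w<p+3$, the bounds above show that no $u_i$ with $i>p$ is free; note that $e\geq p/3$ in (1) and $e\geq p/2$ in (2). This leaves $u_0,u_p$.

If $w\geq p+3$ and $p\geq5$, we show that $F$ is not listed. After removing the term in $x^2$, we have $b=y^{2w}B(y^eu)$ and $c=y^{3w}C(y^eu)$ for polynomials $B,C$. To compute $\pi(F)$ we may replace $u$ by $u_0$. Substitute $y-s$ for $y$ in the resulting pair of polynomials. For $s\neq0$ the unit $(y-s)^e$ is constant in $A$. So the pair has the form $(\lambda g^2,\mu g^3)$ with $g=(y-s)^{w-p-3}$. Hence $\pi(F)\in\Sigma_p$.

\emph{Now let $p=3$ and $f_0=x^3+y^N$ with $3\nmid N$.} Then $N\in\{7,8,10,11\}$, or $N\in\{13,14\}$ and $\ord a=5$. Above degree $d$, the algebra $T_{f_0}$ is spanned by monomials $xy^j$, $x^2y^j$ with $j\leq N-2$. If $h=x^2y^\alpha$, rule (R2) removes all later terms.

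Otherwise $h=xy^\beta$. Rescaling $x$ and $y$ by units of $\cO$ gives a smaller slice, on which, after using $K^*$,
\[
F=x^3+ax^2+xy^\beta+y^N .
\]
We must show that at most one coefficient of $a$ is free. By (R2) none is free in order $\geq\beta$. So let $a=y^\alpha u$ with $u$ a unit, and put
\[
k=\lfloor N/3\rfloor,\qquad m=\beta-\alpha\in[1,k],\qquad l=N-\beta\in[2,k].
\]
Only $u_0,\ldots,u_{m-1}$ can be free. Reduce $y^{k+1}F_x$ and $xF_y$ to multiples of $ax^2$, using $F$, $xF_x$ and $yF_y$. Up to sign the factors are
\begin{align*}
\rho_1&=y^{k+1-m}u+N^{-1}y^{k+1-l}(\alpha+\beta+yu'/u),\\
\rho_2&=\beta y^{m-1}/u+Ny^{l-1}+O(y^k).
\end{align*}
Thus $u_i$ is not free for $i\geq\min\{\ord\rho_1,\ord\rho_2\}$. The case $m=1$ is clear. The others are as follows.
\begin{itemize}
\item $m=l=2$. Either $\ord\rho_2=1$, or $u_0=-\beta/N$ is fixed and only $u_1$ is free.
\item $\{m,l\}=\{2,3\}$. Then $\ord\rho_2=1$, since $\beta\in\{7,8\}$ if $l=3$.
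\item $m=l=3$, so $\alpha\in\{4,5\}$. Either $\ord\rho_1=1$, or $u_0=-(\alpha+\beta)/N$ is fixed. In the second case $\rho_2$ has leading term $N\alpha y^2/(\alpha+\beta)\neq0$, and only $u_1$ is free.
\item $(N,\alpha,\beta)=(13,5,9)$. Here $\rho_1=y(u+2+yu'/u)$ and $\ord\rho_2=3$. If $u_0\neq1$, only $u_0$ is free. If $u_0=1$ and $u_1\neq0$, then $\ord\rho_1=2$ and only $u_1$ is free. If $u_0=1$ and $u_1=0$, only $u_2$ is free.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By \eqref{eq:chain}, Proposition \ref{prop:E} also covers $Z$, and $Q$ for $p\geq5$. Propositions \ref{prop:T}, \ref{prop:rows} and \ref{prop:three} cover the other listed classes. Only finitely many classes occur for bounded $\tau$. The theorem now follows from Proposition \ref{prop:open}.
\end{proof}

\section{Characteristic two}\label{sec:char2}

Let $p=2$. The corank $k$ has the parity of $n$, and the quadratic part of the residual series is a square. For $k\geq4$ consider $z^2$ plus a cubic form. The cubic form modulo $z^2$ has $\binom{k+2}3-k$ coefficients. It is changed only by the linear maps preserving $Kz$, a group of dimension $k^2-k+1$. So the modality is at least three. For $k\leq1$ the singularity is simple.

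\begin{proof}[Proof of Theorem \ref{thm:two}(a)]
Let $f$ have corank three and not be simple. If $f=z^2+\ldots$, its cubic part modulo $z$ is zero or a cube. By the classification of rational double points (\cite[\S24]{Lip}, \cite{GK}), $f\in I_d$ for one of the systems \eqref{eq:T}, and $f_0=0$ avoids the singular points of the plane. Suppose that $f$ is not of class $T$. Then $f_0=0$ has a singular point other than a node, and we move it to $(0:1:0)$. In characteristic two this means that $f$ lies in
\[
\mathcal B=\{f\in I_d\mid f_0\in\langle x^2,z^2\rangle\}.
\]

We show that $\mathcal B$ has two moduli. Equivalences between general members preserve the filtration. This is clear for the first two systems. For the third, the quadratic and cubic parts give $\varphi(z)\in\langle z\rangle+\m^2$ and $\varphi(x)\in\langle x,z\rangle+\m^2$. A term $y^2$ in $\varphi(z)$ would produce a term $y^4$ in $\varphi(f)$, so there is none.

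Let $D=10,9,7$ be the dimension of the space of forms of degree $d$. The group of graded equivalences has dimension $D$ too, and the stabiliser of the singular point has dimension $D-2$. Consider $f_0$ together with the class of the degree $d+1$ part of $f$ modulo $\langle x^2,z^2\rangle$. These data have $(D-4)+4$ parameters. The group $\cU$ fixes them, because $\tj(f_0)\subset\langle x^2,z^2\rangle$. This gives two moduli.

For a general member of $\mathcal B$ we may remove the term $x^2y^{d-2w_x}$ from $f_0$ by a graded change of $z$. It then has one of the weightings
\[
(\tfrac43,1,\tfrac32;4),\qquad(\tfrac43,1,\tfrac52;5),\qquad(\tfrac73,1,\tfrac72;7),
\]
all of level $7/3$. Class $T$ has level $2$, so by Proposition \ref{prop:level}(a) it contains no limit of $\mathcal B$. Proposition \ref{prop:T} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(b)]
In $K[[x,y]]$ consider the ideals
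\[
\mathcal B_1=\langle x^2,y^2\rangle^2+\m^5,\qquad
\mathcal B_2=\langle x^2,y^6\rangle\langle x,y^2\rangle=\langle x^3,x^2y^2,xy^6,y^8\rangle .
\]

\emph{Both have two moduli.} A general member of $\mathcal B_1$ is $x^2y^2$ plus a quintic plus higher terms. The quintic modulo $x^2y^2$ has four coefficients. Up to exchanging $x$ and $y$, only a two-dimensional torus acts on them.

A general member of $\mathcal B_2$ consists of an $A_6$ and a smooth branch. By the normal forms of \cite{GK} and a substitution $x\mapsto x+\gamma(y)q$, it is equivalent to
\[
(x+s_0y^2+s_1y^3)\,q,\qquad q=x^2+axy^4+y^7,\quad a\neq0 .
\]
An equivalence of two such curves preserves the valuation of the singular branch. So for the weights $(7,2)$ it satisfies
\[
x\mapsto\lambda x(1+\eta y)+\epsilon y^4\ \bmod I_{10},\qquad y\mapsto\mu y+\theta y^2\ \bmod I_6 .
\]
Compare $\varphi(q)$ with a unit multiple of the second $q$. We get $\lambda^2=\mu^7$. The coefficient of $x^2y$ shows that the unit has no term $y$, and then the coefficient of $xy^5$ gives $\eta=0$. Hence $(a,s_0,s_1)$ is only multiplied by $\lambda^{-1}(\mu^4,\mu^2,\mu^3)$. This leaves two moduli.

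\emph{The series equivalent to members of $\mathcal B_1$ or $\mathcal B_2$ form a closed set.} The ideal $\mathcal B_1$ is invariant. Write $J^{[2]}$ for the ideal generated by the squares of elements of $J$. Then $\mathcal B_2=J^{[2]}(J+\m^2)$ for the curvilinear ideal $J=\langle x,y^3\rangle$. In a one-parameter family $J$ has a limit of colength three. If the limit is $\m^2$, the limit series lies in $(\m^2)^{[2]}\subset\mathcal B_1$. Otherwise the limit is curvilinear, and the limit series lies in a copy of $\mathcal B_2$.

\emph{The complement consists of the simple and the listed curves.} Take $F$ and $w$ as in Definition \ref{def:series}. A non-simple triple point is a $J_{2,i}$, an $E_{12}$ or an $E_{13}$, or has $w\geq8/3$. A quadruple point outside $\mathcal B_1$ is an $X_{1,i}$ or has the form $yF$. For $k\geq6$, an $A_k$ lies in $\langle x^2,xy^4,y^7\rangle$ in suitable coordinates. It follows that all unlisted cases lie in $\mathcal B_2$. These are $J_{2,i}$ with $i\geq3$, $F$ with $w\geq8/3$, $X_{1,i}$ with $i\geq5$, and $yF$ with $F\in\langle x^3,x^2y^2,xy^5,y^7\rangle$.

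Conversely, after two blow-ups a triple point in $\mathcal B_2$ still has a singularity other than a node. After one blow-up a quadruple point in $\mathcal B_2$ has a singularity other than $A_1,A_2,A_3,D_4$. No listed curve behaves in this way.

\emph{The listed curves have at most one modulus.} If $q$ is a factor of a curve, the substitutions $x\mapsto x+\gamma(y)q$ preserve $q=0$ and $y=0$. We use them to truncate a further smooth branch.
\begin{itemize}
\item $X_{1,i}$ becomes one of the finitely many curves of type $D_{i+4}$, together with a line $x=sy$.
\item $J_{2,0}$, $J_{2,2}$ and $Z_{1,0}$ become $x+s_0y^2+s_1y^3$ times $x(x+y^2)$, $x(x+y^3)$ and $xy(x+y^2)$. Scaling removes one parameter.
\end{itemize}
For $E_{12},E_{13},Z_{11},Z_{12},Z_{13}$ the algebra $T_{f_0}$ is spanned above degree $d$ by one monomial, namely $xy^5$, $y^8$, $xy^4$, $x^2y^3$, $xy^5$.

Finally $J_{2,1}$ has $f_0=x^3+x^2y^2$ and $\tj(f_0)=\langle x^2\rangle$. Its normal form is $f_0+bx+c$ with $\ord b\geq5$ and $\ord c=7$. The ideal $\langle x,y^2\rangle f_y$ removes all terms except $xy^5$ and $y^7$, and Lemma \ref{lem:count} applies.
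\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The curves $x^3+y^N$]
Let $N\geq6$, with $3\nmid N$ if $p=3$. Then $x^3+y^N$ is unimodal exactly for
\[
N\leq7\quad(p=2),\qquad N\leq11\quad(p=3),\qquad N\leq3p+8\quad(p\geq5).
\]
For $p\geq5$ this holds because $\Sigma_p$ contains $\{0\}\times A$.
\end{example}

\begin{example}[$Q_{10}$ in characteristic two]
The normal form
\[
x^2z+y^3+z^4+c_1xyz^2+c_2xz^3+c_3yz^3+c_4xyz^3
\]
is derived in \cite[Section 5]{BGM}. Its cubic part is cuspidal. By Theorem \ref{thm:two}, every member has modality at least two, although $Q_{10}$ is unimodal in every other characteristic. The same is true of $z^2+x^3+y^7$, although the curve $x^3+y^7$ is unimodal for $p=2$.
\end{example}

\begin{example}[The set $\Sigma_p$]
The condition $\pi(f)\notin\Sigma_p$ concerns only finitely many classes. It fails for $\nu\geq p+3+p/2$, where $\pi(f)=0$. It also fails in the normal form (4) of Proposition \ref{prop:E} when $e\geq p$, by the substitution used there. The Wronskian $2bc'-3b'c$ vanishes on $\Sigma_p$, so $f$ is unimodal whenever the Wronskian of $\pi(f)$ is non-zero in $A$.

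We have described $\Sigma_p$ by a parametrisation. Equations can be found by elimination for each $p$, but we do not have them in closed form, and the Wronskian is not enough. For $p=13$, the elements $b$ and $c^5$ are linearly dependent on $\Sigma_{13}$. So $(y^{12},y^2)\notin\Sigma_{13}$, although its Wronskian vanishes. Thus $x^3+xy^{44}+y^{50}$ is unimodal in characteristic $13$, while $x^3+y^{50}$ is not.
\end{example}

\begin{thebibliography}{BGMP}
\bibitem[Arn]{Arn} V.~I.~Arnol'd, \emph{Local normal forms of functions}, Invent. Math. 35 (1976).
\bibitem[BGM]{BGM} Y.~Boubakri, G.-M.~Greuel, T.~Markwig, \emph{Normal forms of hypersurface singularities in positive characteristic}, Mosc. Math. J. 11 (2011), 657--683.
\bibitem[BGMP]{BGMP} M.~A.~Binyamin, G.-M.~Greuel, K.~Mehmood, G.~Pfister, \emph{Classification of unimodal parametric plane curve singularities in positive characteristic}.
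\bibitem[GI]{GI} O.~Goldman, N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. 109 (1963).
\bibitem[GK]{GK} G.-M.~Greuel, H.~Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. 203 (1990).
\bibitem[GN]{GN} G.-M.~Greuel, H.~D.~Nguyen, \emph{Right simple singularities in positive characteristic}, arXiv:1206.3742.
\bibitem[GP]{GP} G.-M.~Greuel, G.~Pfister, \emph{The splitting lemma in any characteristic}, arXiv:2507.17078.
\bibitem[Hir]{Hir} M.~Hirokado, \emph{Deformations of rational double points and simple elliptic singularities in characteristic $p$}, Osaka J. Math. 41 (2004).
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997).
\bibitem[Kul]{Kul} V.~S.~Kulikov, \emph{Degenerate elliptic curves and resolution of uni- and bimodal singularities}, Funct. Anal. Appl. 9 (1975).
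\bibitem[Lip]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[MYaZ]{MYaZ} H.~Ma, S.~S.-T.~Yau, H.~Zuo, \emph{Classification of unimodal isolated complete intersection singularities in positive characteristic}, Pacific J. Math. 340 (2026).
\bibitem[MYiZ]{MYiZ} H.~Ma, A.~Ying, H.~Zuo, preprint on unimodal hypersurface singularities in characteristic $p>3$, 2025 (cited from memory).
\bibitem[Ng1]{Ng1} H.~D.~Nguyen, \emph{Right unimodal and bimodal singularities in positive characteristic}, arXiv:1507.03554.
\bibitem[Ng2]{Ng2} H.~D.~Nguyen, \emph{The right classification of univariate power series in positive characteristic}, arXiv:1210.2868.
\bibitem[Svo]{Svo} Y.~Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.
\bibitem[Wal]{Wal} C.~T.~C.~Wall, \emph{Classification of unimodal isolated singularities of complete intersections}, Proc. Sympos. Pure Math. 40, Part 2 (1983).
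\end{thebibliography}

\end{document}
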